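\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Elliptic harmonic measure of snowspheres]{A short proof of the
dimension drop for elliptic harmonic measure of snowspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasisymmetric maps, elliptic harmonic measure, snowsphere,
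entropy, Latt\`es maps}
\subjclass[2020]{Primary 30C65; Secondary 37F10, 37A35}

\begin{abstract}
Meyer proved that a quasisymmetric parametrization of a self similar
snowsphere has one and the same H\"older exponent at almost every point,
and that it carries Lebesgue measure to a measure whose dimension is
smaller than that of the snowsphere. His proof passes through a rational
map. We give a short proof that uses no complex dynamics. The exponent
exists because uniformly quasisymmetric maps cannot compress a fixed set
of positive area too much. The dimension drops because the edges of a
snowsphere are straight. The method also yields Meyer's theorem on
postcritically finite rational maps, including the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f$ of one
metric space into another is \emph{$\eta$-quasisymmetric} if
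\[
  \abs{x-y}\le t\abs{x-z}
  \quad\text{implies}\quad
  \abs{f(x)-f(y)}\le \eta(t)\abs{f(x)-f(z)} .
\]
A quasisymmetric image of the round sphere $S^2$ is a \emph{quasisphere}.
We refer to \cite{Hei01} for these notions.

\emph{Snowspheres} are fractal surfaces obtained from the surface of a
cube by replacing squares, over and over, by copies of a fixed polyhedral
disk. Meyer showed that they are quasispheres \cite{Mey02,Mey10}. Here all
snowspheres are self similar, and they may be embedded in $\R^3$ or
abstract. Our purpose is to give a simpler proof of the following two
theorems, which are Theorems 1 and 2 of \cite{Mey09}.

\begin{theorem}[Meyer]\label{thm:exponent}
Suppose that $f$ maps $S^2$ quasisymmetrically onto a snowsphere $\SC$.
Then there is a constant $\alpha>2/\dim_H\SC$ with
\begin{equation}\label{eq:exponent}
  \lim_{y\to x}\frac{\log\abs{f(x)-f(y)}}{\log\abs{x-y}}=\alpha
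\end{equation}
at Lebesgue almost every point $x\in S^2$.
\end{theorem}

The image $\mu=f_*\lambda$ of normalized Lebesgue measure $\lambda$ is
known as the \emph{elliptic harmonic measure} of $\SC$. Its dimension
$\dim\mu$ is the infimum of the Hausdorff dimensions of Borel sets of full
$\mu$-measure.

\begin{theorem}[Meyer]\label{thm:dimension}
For $f$, $\SC$ and $\alpha$ as in Theorem \ref{thm:exponent},
\[
  \dim\mu=\frac2\alpha<\dim_H\SC .
\]
\end{theorem}

The proof in \cite{Mey09} first encodes $\SC$ by a postcritically finite
rational map. It then constructs an absolutely continuous invariant
measure and determines the singularities of its density at the
postcritical points. The strict inequality comes from Rohlin's formula and
the fact that this measure has constant Jacobian only for Latt\`es maps,
a special case of a theorem of Zdunik \cite{Zdu90}. The part concerning
rational maps is also treated by Bonk and Meyer \cite[Chapter 19]{BM17}.

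We need none of these steps. We work with the given map $f$, and use
nothing about it except quasisymmetry. There are two observations.

First, $f$ conjugates the self similarities of $\SC$ to a family of
uniformly quasisymmetric maps in the plane. By compactness, such maps send
a fixed set of positive area to a definite fraction of their image. This
one-sided estimate is enough to apply the Shannon--McMillan--Breiman
theorem, and gives the exponent $\alpha$.

Second, suppose that each square is replaced by $M$ squares that are $N$
times smaller, so that $M>N^2$. After $k$ steps a square has $M^k$
descendants, but only $N^k$ of them are needed to cover one of its edges.
On $S^2$, one of these must take up a fraction $\gtrsim N^{-2k}$ of the
area, far more than the average $M^{-k}$. So a definite amount of entropy
is lost at every location and scale.

Meyer obtained Theorems \ref{thm:exponent} and \ref{thm:dimension} from a
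result on rational maps \cite[Theorems 3 and 4]{Mey09}. We do not need it
for snowspheres, but the same method proves it. The metrics considered
there are visual metrics, whose definition is recalled in Section
\ref{sec:rational}.

\begin{theorem}[Meyer]\label{thm:rational}
Let $R$ be a postcritically finite rational map of degree at least two,
none of whose critical points is periodic. Let $\SC$ be the Riemann sphere
with a visual metric for $R$, and let $f\colon S^2\to\SC$ be the identity.
Then \eqref{eq:exponent} holds almost everywhere with a constant
$\alpha\ge 2/\dim_H\SC$, and $\dim f_*\lambda=2/\alpha$. The equality
$\alpha=2/\dim_H\SC$ holds exactly when $R$ is a Latt\`es map.
\end{theorem}

Several of the ideas below have a history. Carleson \cite{Car85} used
stationary processes and entropy to study the dimension of harmonic
measure on fractals. Deducing a dimension drop from an irregularity
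present at all scales is the method of Bourgain \cite{Bou87}; see also
Batakis \cite{Bat96} and Azzam \cite{Azz20}. Lemma \ref{lem:area} is a
qualitative form of classical area distortion estimates such as those of
Gehring \cite{Geh73}. The hypothesis of Proposition \ref{prop:ergodic} is
a weak, one-sided version of R\'enyi's condition \cite{Ren57}, and its
proof uses Krylov--Bogolyubov averaging and Knopp's lemma \cite{DK02}. In
Section \ref{sec:rational} we rescale inverse branches, in the spirit of
Mayer's proof of Zdunik's theorem \cite{May02}, and then compare local
degrees, as Meyer does.

Section \ref{sec:snowspheres} describes snowspheres. Sections \ref{sec:qs}
and \ref{sec:ergodic} contain three general statements, from which
Theorems \ref{thm:exponent} and \ref{thm:dimension} are deduced in Section
\ref{sec:proof}. Section \ref{sec:rational} proves Theorem
\ref{thm:rational}, and two questions close the paper.

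\subsection{Notation}
The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, and
$A\asymp B$ means $A\lesssim B\lesssim A$. These constants never depend on
the levels $j,k$, or on the cylinders, tiles and words involved. The
Riemann sphere $\CDach$ is identified with $S^2$.

\section{Snowspheres}\label{sec:snowspheres}

We follow the construction in \cite[Section 2]{Mey09}. Let $N\ge2$ be an
integer. A \emph{generator} is a polyhedral disk $G\subset\R^3$ with
boundary $\partial[0,1]^2$, made of $M$ squares of side $1/N$. It has the
symmetries of the unit square, and each corner of the unit square lies in
just one of the $M$ squares. The flat generator $[0,1]^2$ is excluded.

The vertical projection of $G$ covers $[0,1]^2$, because a disk does not
retract to its boundary. So the area $M/N^2$ of $G$ is at least $1$.
Equality would force all squares to be horizontal, and $G$ to be flat.
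Hence
\begin{equation}\label{eq:MN}
  M>N^2 .
\end{equation}

Replace each face of the unit cube by a copy of $G$, each of the resulting
squares by a scaled copy of $G$, and so on. The limit is the snowsphere
$\SC$. The part of $\SC$ that arises from a square of the $j$-th stage is
a \emph{$j$-cylinder}, and the six $0$-cylinders are the \emph{faces}. The
construction has the following properties, and we use no others.

\begin{enumerate}
\item[(S1)] The $j$-cylinders are the $2$-cells of a cell decomposition of
$\SC$. Each is divided into $M$ cylinders of level $j+1$, and each of its
four edges is divided into $N$ edges of level $j+1$. A $j$-cylinder meets
a bounded number of others, since subdivision does not change the number
of cylinders at an existing vertex.
\item[(S2)] For every face $F$ and every $j$-cylinder $X$ there is a
homeomorphism $\sigma\colon F\to X$ that takes the $k$-cylinders in $F$ to
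the $(j+k)$-cylinders in $X$, for all $k\ge 0$.
\item[(S3)] Every $j$-cylinder has diameter $\asymp N^{-j}$, and disjoint
$j$-cylinders have distance $\gtrsim N^{-j}$.
\end{enumerate}

Property (S3) determines the metric up to a bounded factor, and may be
taken as its definition. It covers both the Euclidean metric of an
embedded snowsphere \cite[Lemma 2.4]{Mey10} and the chain metric of an
abstract one \cite[Section 2.1]{Mey09}.

Every map $\sigma$ as in (S2) satisfies
\begin{equation}\label{eq:similar}
  \abs{\sigma(x)-\sigma(y)}\asymp N^{-j}\abs{x-y}
  \qquad (x,y\in F).
\end{equation}
Indeed, for $x\ne y$ take nested sequences of cylinders in $F$ containing
$x$ and $y$, and let $k\ge 1$ be the first level at which they are
disjoint. By (S3) we have $\abs{x-y}\asymp N^{-k}$. The image sequences
separate at level $j+k$, so $\abs{\sigma(x)-\sigma(y)}\asymp N^{-j-k}$.

We also have
\begin{equation}\label{eq:dimS}
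  \dim_H\SC=\frac{\log M}{\log N}.
\end{equation}
The cover by $6M^j$ cylinders of level $j$ gives the upper bound. For the
lower bound, choose a point of $\SC$ by choosing nested cylinders
uniformly at random. By (S3) and (S1), a set of diameter at most $cN^{-j}$
meets boundedly many $j$-cylinders if the constant $c$ is small. So it has
probability $\lesssim M^{-j}$, and the mass distribution principle
applies.

\section{Quasisymmetric maps}\label{sec:qs}

Inverses, restrictions and compositions of quasisymmetric maps are
quasisymmetric, with control on $\eta$. An $\eta$-quasisymmetric embedding
$g$ of a planar domain into $\C$ is quasiconformal, possibly reversing
orientation. We use the following standard consequences
\cite[Chapter 3]{AIM09}. The map $g$ belongs to $W^{1,2}_{\mathrm{loc}}$
and is differentiable almost everywhere. With $K=K(\eta)$, and for all
measurable sets $E$,
\begin{equation}\label{eq:qc}
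  0<\norm{Dg}^2\le K\abs{\det Dg}\ \text{ a.e.},
  \qquad
  \area g(E)=\int_E\abs{\det Dg}.
\end{equation}

\begin{lemma}\label{lem:area}
Let $Q\subset\C$ be a closed Jordan region, and let $E\subset\inte Q$ have
positive area. There is $c=c(Q,E,\eta)>0$ such that every
$\eta$-quasisymmetric embedding $g\colon Q\to\C$ satisfies
\[
  \area g(E)\ge c\,(\diam g(Q))^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, after rescaling and translating, there are such embeddings
$g_n$ with $0\in g_n(Q)$, $\diam g_n(Q)=1$ and $\area g_n(E)\to0$. They
are equicontinuous, because
$\abs{g_n(x)-g_n(y)}\le\eta(2\abs{x-y}/\diam Q)$. Pass to a uniformly
convergent subsequence. Its limit $g$ is nonconstant and satisfies the
inequality defining $\eta$-quasisymmetry, so it is an
$\eta$-quasisymmetric embedding.

By \eqref{eq:qc} the derivatives $Dg_n$ are bounded in $L^2(\inte Q)$, so
they converge weakly to $Dg$. Hence
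\[
  \int_E\norm{Dg}^2\le\liminf_n\int_E\norm{Dg_n}^2
  \le K\liminf_n\area g_n(E)=0 .
\]
This is impossible, as $Dg\neq0$ almost everywhere.
\end{proof}

The second lemma converts the decay of diameters into the conclusions of
the theorems. Its last step is the argument of \cite[Section 6]{Mey09}.

\begin{lemma}\label{lem:translate}
Let $f\colon S^2\to\SC$ be a quasisymmetric homeomorphism, and let $N>1$
and $h>0$. Suppose that for almost every $x$ there are sets
$U_1,U_2,\ldots$ containing $x$ with
\[
  \diam f(U_j)\asymp N^{-j}
  \qquad\text{and}\qquad
  -\frac1j\log\diam U_j\to\frac h2 .
\]
Then \eqref{eq:exponent} holds almost everywhere with $\alpha=2\log N/h$,
and $\dim f_*\lambda=2/\alpha$.
\end{lemma}

\begin{proof}
Take such an $x$. For $y\ne x$ near $x$, define $j$ by
$N^{-j-1}<\abs{f(x)-f(y)}\le N^{-j}$. Then $j\to\infty$ as $y\to x$. We
have $\abs{f(x)-f(z)}\lesssim\abs{f(x)-f(y)}$ for all $z\in U_j$, and the
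reverse estimate for some $z\in U_j$. Since $f^{-1}$ is quasisymmetric, it
follows that $\abs{x-y}\asymp\diam U_j$. This gives \eqref{eq:exponent}.

Fix $\epsilon\in(0,\alpha)$, and let $E_n$ be the closed set of points $x$
such that
\[
  \abs{x-y}^{\alpha+\epsilon}\le\abs{f(x)-f(y)}\le\abs{x-y}^{\alpha-\epsilon}
  \qquad\text{whenever }\abs{x-y}<1/n .
\]
The union of the $E_n$ has full measure, and its image has dimension at
most $2/(\alpha-\epsilon)$. If $f_*\lambda(A)=1$, then
$E_n\cap f^{-1}(A)$ has positive area for some $n$, and so
$\dim_HA\ge2/(\alpha+\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\section{Ergodic Theory}\label{sec:ergodic}

Let $\Sigma$ be the space of one-sided sequences in a finite alphabet, and
let $T$ be the shift. For a word $w$ of length $\abs w$, let $[w]$ be the
set of sequences that begin with $w$. The first $j$ letters of
$\omega\in\Sigma$ form the word $\omega|j$.

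We use the Shannon--McMillan--Breiman theorem in the form that does not
assume ergodicity \cite[Section 2.5]{PU10}. It states that for every
$T$-invariant probability measure $\nu$, the functions
$-\frac1j\log\nu[\omega|j]$ converge $\nu$-almost everywhere to a finite
$T$-invariant function.

\begin{prop}\label{prop:ergodic}
Let $m$ be a Borel probability measure on $\Sigma$ such that $m[a]>0$ for
at least two letters $a$, and let $\ell\ge0$ be an integer. Suppose that
for each Borel set $A$ with $m(A)>0$ there is $c(A)>0$ with
\begin{equation}\label{eq:hyp}
  m\bigl([w]\cap T^{-\abs w-\ell}A\bigr)\ge c(A)\,m[w]
  \qquad\text{for all words }w .
\end{equation}
Then there is a constant $h\in(0,\infty)$ such that
$-\frac1j\log m[\omega|j]\to h$ for $m$-almost every $\omega$. Moreover,
\begin{equation}\label{eq:fatou}
  h\le\liminf_{j\to\infty}\frac{H_j}{j},
  \qquad\text{where}\quad
  H_j=-\sum_{\abs w=j}m[w]\log m[w].
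\end{equation}
\end{prop}

\begin{proof}
(1) \emph{The limit exists.} Let $\nu$ be a weak-$*$ limit point of the
averages $\frac1n\sum_{j<n}T^j_*m$. It is a $T$-invariant probability
measure. Summing \eqref{eq:hyp} over all words of a given length shows
that $m(T^{-j}A)\ge c(A)$ for $j\ge\ell$. So $\nu(A)\ge c(A)>0$ for every
compact $A$ with $m(A)>0$. By inner regularity, $m\ll\nu$.

Let $\phi$ be the limit of $-\frac1j\log\nu[\omega|j]$. After changing it
on a $\nu$-null set we may assume that $\phi\circ T=\phi$ everywhere. By
the martingale convergence theorem, $m[\omega|j]/\nu[\omega|j]$ tends to
$dm/d\nu$, which is positive and finite $m$-almost everywhere. Therefore
$-\frac1j\log m[\omega|j]\to\phi(\omega)$ for $m$-almost every $\omega$.

(2) \emph{The limit is constant.} Suppose that $A=\{\phi\le t\}$ has
positive $m$-measure. Since $T^{-1}A=A$, condition \eqref{eq:hyp} says
that $m(B\cap A)\ge c(A)m(B)$ for $B=[w]$. This extends to open sets $B$,
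which are disjoint unions of sets $[w]$, and then to Borel sets by outer
regularity. Taking $B=\Sigma\setminus A$ gives $m(A)=1$. Thus $\phi$
equals a constant $h$ almost everywhere with respect to $m$. Fatou's lemma
now gives \eqref{eq:fatou}.

(3) \emph{The constant is positive.} Apply \eqref{eq:hyp} to $A=[a]$ for
two letters of positive measure. We get two subsets of $[w]$, each of
measure at least $c\,m[w]$, where $c>0$ is independent of $w$. If
$\abs u=\ell+1$, then $[wu]$ misses one of them, so
$m[wu]\le(1-c)m[w]$. Hence $m[\omega|j]$ decays exponentially, and $h>0$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

Let $f\colon S^2\to\SC$ be a quasisymmetric homeomorphism onto a
snowsphere. Fix a face $F$, and choose maps $\sigma_1,\dots,\sigma_M$ as
in (S2) from $F$ onto its $1$-cylinders. For a word $w=w_1\dots w_j$ in
the letters $1,\dots,M$, put
\[
  Q=f^{-1}(F),\qquad
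  g_w=f^{-1}\circ\sigma_{w_1}\circ\dots\circ\sigma_{w_j}\circ f|_Q,\qquad
  Q_w=g_w(Q).
\]
The sets $f(Q_w)$ with $\abs w=j$ are the $j$-cylinders in $F$. We call
the $Q_w$ \emph{tiles}. Note that $g_w(Q_u)=Q_{wu}$.

By \eqref{eq:similar}, all the maps $g_w\colon Q\to Q$ are
$\eta$-quasisymmetric with the same $\eta$. Stereographic projection from
a point outside $Q$ is bi-Lipschitz on $Q$, so Lemma \ref{lem:area}
applies to them. For every $E\subset\inte Q$ of positive measure we obtain
\begin{equation}\label{eq:key}
  \lambda(g_w(E))\ge c(E)\,(\diam Q_w)^2\qquad\text{for all }w .
\end{equation}
In particular,
\begin{equation}\label{eq:round}
  \lambda(\inte Q_w)\asymp\lambda(Q_w)\asymp(\diam Q_w)^2 .
\end{equation}
Each point of $\partial Q_w$ lies in arbitrarily small tiles $Q_{wu}$,
whose interiors miss $\partial Q_w$. By \eqref{eq:round} it is not a
density point of $\partial Q_w$. Hence $\lambda(\partial Q_w)=0$.

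It follows that almost every $x\in Q$ has a unique \emph{address}
$\omega\in\Sigma$, with $x\in Q_{\omega|j}$ for all $j$. Let $m$ be the
distribution of the address of a uniformly random point of $Q$, so that
$m[w]=\lambda(Q_w)/\lambda(Q)$.

\begin{lemma}\label{lem:exists}
There is $h>0$ such that $-\frac1j\log\diam Q_{\omega|j}\to h/2$ for
$m$-almost every $\omega$. It satisfies \eqref{eq:fatou}.
\end{lemma}

\begin{proof}
Let $m(A)>0$, and let $E\subset\inte Q$ be the set of points with address
in $A$. Almost every point of $g_w(E)$ has its address in
$[w]\cap T^{-\abs w}A$. So \eqref{eq:key} and \eqref{eq:round} give
\eqref{eq:hyp} with $\ell=0$. Apply Proposition \ref{prop:ergodic}, and
use \eqref{eq:round} once more.
\end{proof}

\begin{lemma}\label{lem:drop}
The constant $h$ is less than $\log M$.
\end{lemma}

\begin{proof}
Let $f(a)$ and $f(b)$ be the endpoints of an edge of $F$. This edge
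consists of $N^k$ edges of level $k$. So $a$ and $b$ are joined by a chain
of $N^k$ tiles $Q_u$ with $\abs u=k$, in which consecutive tiles meet. Map
this chain by $g_w$. Quasisymmetry and the triangle inequality give
\[
  \diam Q_w\lesssim\abs{g_w(a)-g_w(b)}\le N^k\max_{\abs u=k}\diam Q_{wu}.
\]
By \eqref{eq:round} there is $c_0>0$, independent of $w$ and $k$, with
\[
  \max_{\abs u=k}\frac{m[wu]}{m[w]}\ge c_0N^{-2k}.
\]
Since $M>N^2$, we can fix $k\ge1$ with $c_0N^{-2k}\ge2M^{-k}$. Then for
every $w$ the probability vector $p_w=(m[wu]/m[w])_{\abs u=k}$ has an
entry of size at least $2M^{-k}$.

On probability vectors with $M^k$ entries, the entropy
$H(p)=-\sum p_i\log p_i$ attains its maximum $k\log M$ only at the uniform
vector. By compactness there is $\delta>0$ with
$H(p_w)\le k\log M-\delta$ for all $w$. Therefore
\[
  H_{j+k}-H_j=\sum_{\abs w=j}m[w]\,H(p_w)\le k\log M-\delta
\]
for all $j$, and \eqref{eq:fatou} yields $h\le\log M-\delta/k$.
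\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exponent} and \ref{thm:dimension}]
By Lemma \ref{lem:exists} and (S3), the hypothesis of Lemma
\ref{lem:translate} holds at almost every $x\in Q$, with
$U_j=Q_{\omega|j}$.

Let $F'$ be another face, and take $\sigma\colon F\to F'$ as in (S2). The
map $\psi=f^{-1}\circ\sigma\circ f$ from $Q$ onto $Q'=f^{-1}(F')$ is
quasisymmetric. By \eqref{eq:qc} it has an invertible derivative at almost
every $x\in Q$. At such a point the ratio $\diam\psi(U_j)/\diam U_j$ stays
bounded away from $0$ and $\infty$, and $f(\psi(U_j))$ is a $j$-cylinder.
So the hypothesis holds at $\psi(x)$ with the same $h$. These points fill
almost all of $Q'$, by \eqref{eq:qc} and because $\partial Q'$, like
$\partial Q$, is a null set.

Lemma \ref{lem:translate} now gives \eqref{eq:exponent} and
$\dim\mu=2/\alpha$, with $\alpha=2\log N/h$. By Lemma \ref{lem:drop} and
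\eqref{eq:dimS},
\[
  \frac2\alpha=\frac h{\log N}<\frac{\log M}{\log N}=\dim_H\SC .
  \qedhere
\]
\end{proof}

\section{Rational maps}\label{sec:rational}

Let $R$ be as in Theorem \ref{thm:rational}, with degree $d$ and
postcritical set $\post(R)$. Its Julia set is $\CDach$, so every nonempty
open set is mapped onto $\CDach$ by all high iterates. We recall the
setting of the theorem from \cite{BM17}.

Some iterate of $R$ has a forward invariant Jordan curve
$\mathcal C\supset\post(R)$ \cite[Theorem 15.1]{BM17}. An iterate has the
same visual metrics and the same orbifold as $R$, so passing to it changes
nothing in Theorem \ref{thm:rational}. We may thus assume that
$R(\mathcal C)\subset\mathcal C$, and that $R$ maps each of the two closed
regions $Y_1,Y_2$ bounded by $\mathcal C$ onto $\CDach$.

The \emph{$j$-tiles} are the closures of the components of
$\CDach\setminus R^{-j}(\mathcal C)$. Each is a union of $(j+1)$-tiles.
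The map $R^j$ takes a $j$-tile $X$ homeomorphically onto $Y_1$ or $Y_2$,
which we call the \emph{type} of $X$, and it takes the $(j+k)$-tiles in
$X$ to $k$-tiles. Let $g_X$ be the inverse of $R^j|_X$. By our assumption,
every $j$-tile contains $(j+1)$-tiles of both types.

A metric is \emph{visual}, with expansion factor $N>1$, if the tiles
satisfy (S3) in it \cite[Proposition 8.4]{BM17}. For such a metric the
identity $f\colon S^2\to\SC$ is quasisymmetric, and
$\dim_H\SC=\log d/\log N$ \cite[Lemma 18.10 and Proposition 18.2]{BM17}.

Finally, we use the standard description of Latt\`es maps
\cite[Theorems 3.1 and 4.1]{Mil06}. Our map $R$ is a Latt\`es map if and
only if there is a function $r\colon\CDach\to\{1,2,\dots\}$ with
\begin{equation}\label{eq:lattes}
  r(R(z))=\deg_R(z)\,r(z)\ \text{ for all }z,
  \qquad r=1\ \text{ off }\post(R).
\end{equation}
In that case $R$ multiplies lengths by $\sqrt d$ in a flat conformal
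metric with finitely many cone points.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
All diameters in this proof are spherical.

(1) \emph{The exponent exists.} The proof of \eqref{eq:similar} applies to
the maps $g_X$ in the visual metric. So these maps are uniformly
quasisymmetric in the spherical metric. Each of $Y_1,Y_2$ is planar under
a stereographic projection. Lemma \ref{lem:area} therefore gives
\begin{equation}\label{eq:keyR}
  \lambda(g_X(E))\ge c(E)\,(\diam X)^2
\end{equation}
for all tiles $X$ of type $Y_i$, whenever $E\subset\inte Y_i$ has positive
measure. As in Section \ref{sec:proof}, it follows that
$\lambda(X)\asymp(\diam X)^2$ and $\lambda(\partial X)=0$.

Assign to almost every $x$ the sequence of $1$-tiles that contain
$x,R(x),R^2(x),\dots$, and let $m$ be the resulting image of $\lambda$.
The shift corresponds to $R$. For $j\geq 1$, the words of length $j$ with
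$m[w]>0$ correspond to the $j$-tiles. If $\lambda(E)>0$, then $R^{-1}(E)$
has positive measure in both $Y_1$ and $Y_2$. For a $j$-tile $X$ of type
$Y_i$ we have
\[
  X\cap R^{-j-1}(E)=g_X\bigl(Y_i\cap R^{-1}(E)\bigr).
\]
So \eqref{eq:keyR} gives \eqref{eq:hyp} with $\ell=1$. Let $h$ be the
constant from Proposition \ref{prop:ergodic}. Lemma \ref{lem:translate},
with $U_j$ the $j$-tile containing $x$, gives \eqref{eq:exponent} and
$\dim f_*\lambda=2/\alpha$ for $\alpha=2\log N/h$. It remains to show that
$h\le\log d$, with equality exactly for Latt\`es maps.

(2) \emph{The inequality $h\le\log d$.} Let $s>0$ be the number of
$1$-tiles of type $Y_2$ in $Y_1$, and $t>0$ the number of $1$-tiles of
type $Y_1$ in $Y_2$. Give a $j$-tile $X$ the weight $\beta(X)=sd^{-j}$ if
it has type $Y_1$, and $\beta(X)=td^{-j}$ otherwise. There are $d$ tiles
of level $1$ of each type, and this makes $\beta$ additive under
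subdivision. Summing over $j$-tiles, put
\[
  D_j=\sum_X\lambda(X)\log\frac{\lambda(X)}{\beta(X)}=j\log d-H_j+O(1).
\]
Fix $k\ge1$. For a $j$-tile $X$, let $p_X$ and $q_X$ be the probability
vectors with entries $\lambda(Z)/\lambda(X)$ and $\beta(Z)/\beta(X)$,
where $Z$ runs through the $(j+k)$-tiles in $X$. Then
\begin{equation}\label{eq:chain}
  D_{j+k}-D_j=\sum_X\lambda(X)\,D(p_X\|q_X),
\end{equation}
where $D(p\|q)=\sum p_i\log(p_i/q_i)$. By Pinsker's inequality,
$D(p\|q)\ge\frac12\norm{p-q}_1^2$. In particular $D_j\ge D_0$, and
\eqref{eq:fatou} gives $h\le\log d$.

(3) \emph{If $h=\log d$, then $R$ is a Latt\`es map.} In this case
$D_j=o(j)$ by \eqref{eq:fatou}. So \eqref{eq:chain} shows that, for each
$k$, the infimum of $D(p_X\|q_X)$ over the tiles of all levels is zero.
Hence there is a tile $X$, of some level $j$, with
$q_X/2\le p_X\le2q_X$ entrywise. All $(j+k)$-tiles in $X$ then have
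diameter $\asymp d^{-k/2}\diam X$. Use this with $k+1$ in place of $k$,
and pass to a $(j+1)$-tile $X'\subset X$ of type $Y_1$. Its diameter is
comparable to that of $X$, by \eqref{eq:keyR}. Thus for each $k$ there is
a branch $g=g_{X'}$ with
\[
  \diam g(Z)\asymp d^{-k/2}\diam g(Y_1)
  \qquad\text{for all $k$-tiles }Z\subset Y_1 .
\]
Fix an open disk $B$ with closure in $\inte Y_1$. The map $g$ is conformal
on $\inte Y_1$, with values in $Y_1$ or in $Y_2$. For $Z\subset B$,
Koebe's distortion theorem and \eqref{eq:keyR} give
\[
  \diam g(Z)\asymp\diam Z\cdot\diam g(B)\asymp\diam Z\cdot\diam g(Y_1).
\]
Consequently $\diam Z\asymp d^{-k/2}$ for every $k$ and every $k$-tile
$Z\subset B$.

Say that a point $z$ has \emph{order} $r$ if the $k$-tiles containing $z$
have diameter $\asymp d^{-rk/2}$ as $k\to\infty$, with constants that may
depend on $z$. A point has at most one order, and the points of $B$ have
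order $1$. The $k$-tiles containing $R(z)$ are the images of the
$(k+1)$-tiles containing $z$, and
$\abs{R(y)-R(z)}\asymp\abs{y-z}^{\deg_R(z)}$ for $y$ near $z$. So if $z$
has order $r$, then $R(z)$ has order $\deg_R(z)\,r$.

Choose $n$ with $R^n(B)=\CDach$. Then every point $z$ has an order, namely
$r(z)=\deg_{R^n}(y)$ for any $y\in B$ with $R^n(y)=z$. This function
satisfies \eqref{eq:lattes}, so $R$ is a Latt\`es map.

(4) \emph{If $R$ is a Latt\`es map, then $h=\log d$.} In the flat metric
every $j$-tile has area $\asymp d^{-j}$. Away from the cone points, flat
area has a positive continuous density with respect to $\lambda$. So
$-\frac1j\log\lambda(U_j)\to\log d$ almost everywhere.
\end{proof}

\section{Open Problems}

Lemma \ref{lem:drop} bounds $h$ from above. Our argument gives no
comparable bound from below, and does not settle the first question posed
in \cite{Mey09}.

\begin{problem}[Meyer]
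Does every snowsphere satisfy $h>2\log N$, that is, $\dim\mu>2$?
\end{problem}

In \cite{Mey10} the generator may change from one stage to the next. There
is then no shift to which Proposition \ref{prop:ergodic} could be applied.

\begin{problem}
For which sequences of generators does the limit \eqref{eq:exponent} exist
almost everywhere?
\end{problem}

\end{document}
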